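# A short proof of Vavrichek's subgroup detection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vavrichek proved that a subgraph of a Cayley graph satisfying the deep, shallow, 3-separating and noncrossing conditions is at finite Hausdorff distance from a subgroup. We give a one-page proof from the definitions. It identifies the subgroup explicitly and works for every cocompact isometric action on a proper geodesic space. We also give short, complete deductions of her partial converse to the Flat Torus Theorem and of her theorem on the quasi-isometry invariance of subgroups.

## 1. Introduction

### The theorem

Let $X$ be a geodesic metric space. For $A,B\subseteq X$, put $N_r(A)=\{x: d(x,A)\le r\}$. Write $A\preceq B$ if $A\subseteq N_r(B)$ for some $r$. Write $A\sim B$ if $A\preceq B\preceq A$, that is, if the Hausdorff distance between $A$ and $B$ is finite.

Fix $Y\subseteq X$. A set $A$ is *deep* if $A\not\preceq Y$. An *$r$-piece* of $Y$ is a deep component of $X\setminus N_r(Y)$. Let a group $G$ act on $X$ by isometries. The four conditions are as follows.

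- **(D)** *Deep.* For each $r\ge0$ there is $\mu(r)\ge r$ such that $Y\subseteq N_{\mu(r)}(P)$ for every $r$-piece $P$.
- **(S)** *Shallow.* For each $r\ge 0$, the set of points lying in no $r$-piece is $\preceq Y$.
- **(3)** *3-separating.* $X\setminus Y$ has at least three deep components.
- **(N)** *Noncrossing.* There is $k\ge0$ such that each translate $gY$ lies in $N_k(C)$ for some component $C$ of $X\setminus Y$.

These are the conditions of [V1], with two harmless differences. There, (D) is stated with $N_r(Y)$ in place of $Y$, which only changes $\mu$. Also, the component in (N) is required to be deep, which we do not need.

**Theorem 1.** *Let $G$ act cocompactly by isometries on a proper geodesic space $X$, and let $o\in X$. Suppose that $Y\subseteq X$ satisfies (D), (S), (3) and (N). Let $C_1,C_2,C_3$ be distinct deep components of $X\setminus Y$. Then the subgroup*
$$H=\{g\in G:\ gY\sim Y\ \text{ and }\ gC_i\sim C_i\ \text{ for } i=1,2,3\}$$
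*satisfies $Ho\sim Y$.*

Taking $X$ to be the Cayley graph of a finitely generated group $G$, and $o=1$, gives Vavrichek's subgroup detection theorem [V1, Theorem 4.3] at full strength.

### Previous proofs

The only earlier proof of the detection theorem that I know is Vavrichek's. It has three stages.

1. A symmetry lemma turns a one-sided inclusion $Y'\subseteq N_r(Y)$ between separating sets into a bound on their Hausdorff distance [V1, Lemma 4.1].
2. A finiteness lemma shows that a noncrossing family of such sets is finite if its members all meet one ball and have large pairwise Hausdorff distances [V1, Lemma 4.2]. The proof is by contradiction. It uses stage 1 and an infinite sequence of pigeonhole choices to construct infinitely many disjoint deep regions.
3. The translates of $Y$ near the identity are then sorted into finitely many classes. These are subdivided using maps between sets of deep components, which yields generators for a subgroup. A separate case analysis shows that this subgroup stays near $Y$.

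Stage 3 adapts an argument of Papasoglu [P, Lemma 2.3]. He treated groups quasi-isometric to certain graphs of coarse Poincaré duality groups, using coarse Jordan separation. The case of quasi-lines is in [V2]. Margolis [M] later proved a detection theorem for coarse $PD_n$ subspaces with three essential complementary components, in groups of type $FP_{n+1}$ over $\mathbb Z_2$. He uses coarse cohomology and Kleiner's mobility sets, and he derives noncrossing rather than assuming it. These results do not cover general $Y$.

### What is new

The contribution is the proof in Section 2. Its key point, Step 1, is a test on a single element $g$: if $g$ keeps three chosen pieces in contact with their own components, then $gY$ is uniformly close to $Y$. This one test gives both $Ho\preceq Y$ and $Y\preceq Ho$. Stages 1 and 2 and the final case analysis are no longer needed, and no outside result is used. The proof also gives the greater generality of Theorem 1, and an explicit distance bound for connected subgraphs.

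Several ingredients are borrowed. Coarsely preserving the deep components and sorting points by local type are ideas of Papasoglu [P, Lemmas 2.3 and 3.5]. Choosing a piece in a third component, to avoid two given ones, occurs in the proof of [V1, Lemma 4.2].

Sections 3 and 4 deduce the two main applications, [V1, Theorems 5.5 and 7.9], without quoting any lemma of [V1]. They are not needed for Theorem 1. The splitting results of [V1, §8] are not revisited.

## 2. Proof of Theorem 1

We use two elementary observations.

**(a)** *If $C$ is a component of $X\setminus Y$, then $N_r(C)\subseteq C\cup N_r(Y)$. Hence $N_r(C)\cap N_r(C')\subseteq N_r(Y)$ for distinct components $C,C'$.*

Indeed, if $d(x,C)\le r<d(x,Y)$, then the open ball of radius $d(x,Y)$ about $x$ is connected, misses $Y$ and meets $C$. So $x\in C$.

**(b)** *Each $C_i$ contains an $r$-piece, and so does each $q$-piece with $q\le r$.*

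Indeed, these sets are deep, so by (S) each of them meets an $r$-piece, which it then contains by connectedness. In particular, $Y\preceq C_i$ by (D).

Take $k$ from (N), choose $k$-pieces $E_i\subseteq C_i$, and put $m=\mu(k)\ge k$. Thus $Y\subseteq N_m(E_i)$ for each $i$.

**Step 1. If $gE_i$ meets $C_i$ for $i=1,2,3$, then $gY\subseteq N_m(Y)$.**

By (N), there are components $C,C'$ of $X\setminus Y$ with $gY\subseteq N_k(C)$ and $g^{-1}Y\subseteq N_k(C')$. Choose $i$ with $C_i\ne C,C'$. The piece $E_i$ misses $C'\cup N_k(Y)$, so by (a) it misses $g^{-1}Y$. Thus $gE_i$ is connected, misses $Y$ and meets $C_i$, so $gE_i\subseteq C_i$. Since $gY\subseteq N_m(gE_i)$, (a) gives
$$gY\subseteq N_m(C_i)\cap N_m(C)\subseteq N_m(Y).$$

**Step 2. $Ho\preceq Y$.**

Let $h\in H$. The set $hE_i$ is deep, because $hY\sim Y$. For some $r$ we have
$$hE_i\subseteq hC_i\subseteq N_r(C_i)\subseteq C_i\cup N_r(Y),$$
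so $hE_i$ meets $C_i$. Step 1 gives $hY\subseteq N_m(Y)$. Hence $d(ho,Y)\le d(o,Y)+m$.

**Step 3. $Y\preceq Ho$.**

Choose $\rho$ so that every point of $X$ is within $\rho$ of a point of $Go$. Put $T=\{t\in G: d(to,Y)\le\rho\}$, so that $Y\preceq To$. It suffices to cover $T$ by finitely many cosets $Hs$, since $Hso\sim Ho$ for each $s$.

As $X$ is proper, there is a finite set $F$ such that $N_1(F)$ contains the ball of radius $\rho+\mu(m+1)+1$ about $o$. Then *$tF$ meets every $m$-piece $P$, for every $t\in T$.* Indeed, $P$ contains an $(m+1)$-piece. By (D), some point of that piece is joined to $tF$ by a geodesic of length at most $1$. This geodesic misses $N_m(Y)$, so it stays in $P$.

Define the *type* of $t\in T$ to be the triple $(F\cap t^{-1}C_i)_{i=1,2,3}$. There are at most $4^{|F|}$ types. So it remains to show that if $s,t\in T$ have the same type, then $g=ts^{-1}$ lies in $H$.

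Each $m$-piece $P\subseteq C_i$ contains a point $sx$ with $x\in F$, and then $g(sx)=tx\in C_i$. Thus
$$gP\text{ meets }C_i\quad\text{for every $m$-piece }P\subseteq C_i.\tag{$*$}$$
Each $E_i$ contains an $m$-piece, so Step 1 gives $gY\subseteq N_m(Y)$. Exchanging $s$ and $t$ gives $g^{-1}Y\subseteq N_m(Y)$. Hence $gY\sim Y$.

It also follows that every $m$-piece $P\subseteq C_i$ misses $g^{-1}Y$. So $gP$ misses $Y$, and $(*)$ gives $gP\subseteq C_i$. Let $Z$ be the part of $C_i$ outside these pieces. Then $Z\preceq Y$ by (S), so $gZ\preceq gY\sim Y\preceq C_i$. Therefore $gC_i\preceq C_i$. Exchanging $s$ and $t$ gives $g^{-1}C_i\preceq C_i$. Hence $gC_i\sim C_i$, and $g\in H$. ∎

**Remark (an explicit bound).** Let $Y$ be a connected subgraph of a Cayley graph, with $o=1\in Y$. We may take $\rho=\frac12$ and $F=\{g\in G:d(1,g)\le\mu(m+1)+2\}$. The vertices of $Y$ then lie in at most $4^{|F|}$ cosets $Hs$. The function $d(\cdot,H)$ is constant on each coset, vanishes at $1$, and changes by at most $1$ along an edge. Together with Step 2, this gives
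$$d_{\rm Haus}(Y,H)\le\max\{m,\,4^{|F|}\}.$$
This yields a bound depending only on $k$, $\mu$ and the number of generators.

## 3. The partial converse to the Flat Torus Theorem

**Theorem 2** ([V1, Theorem 5.5]). *Let $G$ act geometrically on a CAT(0) space $X$, and let $L\subseteq X$ be isometric to $\mathbb E^n$. Suppose that some neighbourhood $Y=N_R(L)$ satisfies (D), (S) and (3). Then $G$ has a subgroup $A\cong\mathbb Z^n$ with $Ao\sim L$ for every $o\in X$.*

*Proof.* A geodesic space with a geometric action is proper [BH, I.8.4(1) and I.3.7]. So Theorem 1 applies directly to $X$ once we verify (N). We do this by shortening the argument of [V1, Proposition 5.1].

Let $g\in G$ and $L'=g^{-1}L$. The set $Y\cap L'$ is closed and convex in $L'\cong\mathbb E^n$, so $L'\setminus Y$ has at most two components. (For $n\ge1$, each of its points lies in an open half-space missing $Y$, and among three open half-spaces two must meet.) Hence some $C_i$ misses $L'$.

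Choose an $R$-piece $P\subseteq C_i$ of $Y$. A geodesic from $x\in P$ to $L'$ leaves $C_i$, so $d(x,L')\ge d(x,Y)>R$. Thus $P$ misses $g^{-1}Y=N_R(L')$, and $gP$ lies in a component $C$ of $X\setminus Y$. Then $gY\subseteq N_{\mu(R)}(gP)\subseteq N_{\mu(R)}(C)$, which proves (N).

Theorem 1 now gives $H$ with $Ho\sim L$. By Step 2, each flat $hL$ with $h\in H$ is within Hausdorff distance $m+R$ of $L$. We use two standard facts.

- The $n$-flats at finite Hausdorff distance from $L$ are the slices $\mathbb E^n\times\{w\}$ of an isometrically embedded product $\mathbb E^n\times W$, where $W$ is a complete CAT(0) space [KL, §2.3.3].
- A group of isometries of a complete CAT(0) space with a bounded orbit has a fixed point [BH, II.2.8].

The group $H$ permutes the slices, so it acts isometrically on $W$ with a bounded orbit. It therefore preserves a flat $L_0\sim L$. Its action on $L_0$ is proper, and is cocompact because $Ho\sim L_0$.

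By Bieberbach's theorem, a finite-index subgroup $H_1\le H$ acts on $L_0$ by translations, with finite kernel and image $\mathbb Z^n$. So $H_1$ is finitely generated and has finite commutator subgroup. Each generator therefore has finitely many conjugates, and the centre of $H_1$ has finite index. This centre is finitely generated abelian of rank $n$. Take $A\cong\mathbb Z^n$ of finite index in it. ∎

Unlike the proof in [V1], this argument does not use the quasi-isometric rigidity of $\mathbb Z^n$.

## 4. Quasi-isometry invariance of subgroups

Let $G$ be finitely generated, with Cayley graph $\Gamma$, and let $K\le G$. The *boundary edges* of $A\subseteq G$ are the edges joining $A$ to $G\setminus A$. The sets $A$ whose boundary edges lie in a bounded neighbourhood of $K$ form an $\mathbb F_2$-vector space under symmetric difference. Let $V_K$ be its quotient by the subspace of sets $A\preceq K$. The number of *coends* of $K$, defined by Kropholler and Roller [KR], is $\tilde e(G,K)=\dim V_K$.

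**Theorem 3** ([V1, Theorem 7.9]). *Let $f:\Gamma\to\Gamma'$ be a quasi-isometry between Cayley graphs of finitely generated groups $G$ and $G'$. Let $H\le G$ satisfy $\tilde e(G,H)\ge3$, and suppose that $\tilde e(G,K)=1$ for every infinite-index subgroup $K\le H$. Suppose that $N_R(f(H))$ satisfies (N) for all large $R$.*

*Then $f(H)\sim H'$ for some subgroup $H'\le G'$. Moreover, $H$ is finitely generated if and only if $H'$ is, and in that case they are quasi-isometric.*

We check the conditions for $H$ and then transport them by $f$. The first lemma condenses arguments from [V1, §7].

**Lemma 4.** *The subset $H\subseteq\Gamma$ satisfies (D) and (S), and has at least three $r$-pieces for some $r$.*

*Proof.* Fix $r$. The group $H$ permutes the components of $\Gamma\setminus N_r(H)$. Each edge meets at most one component, so only finitely many components come within distance $r$ of $1$.

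Let $D$ be a component, let $K$ be its stabiliser in $H$, and put $H_D=\{h\in H:d(h,D)\le r\}$. The frontier $\partial D$ is nonempty and lies in $N_r(H_D)$. For $h\in H_D$, the component $h^{-1}D$ is one of the finitely many just mentioned. This has two consequences. First, there are finitely many $H$-orbits of components, which gives (S). Second, $H_D$ is a finite union of cosets $Kh$, so $\partial D\preceq K$.

Now let $D$ be deep. Then $A=D\cap G$ defines a nonzero element of $V_K$. If $[H:K]=\infty$, then $H\not\preceq K$, so $G\setminus A\supseteq H$ defines a second, independent element. This contradicts $\tilde e(G,K)=1$. Hence $[H:K]<\infty$, and $H\preceq K\preceq D$. As there are finitely many orbits of components, (D) follows.

Finally, take three sets that are independent in $V_H$, and choose $r$ so that all their boundary edges lie in $N_r(H)$. Each of these sets contains all or none of the vertices of any given $r$-piece. By (S), each is therefore equal in $V_H$ to a union of vertex sets of $r$-pieces. So there are at least three $r$-pieces. ∎

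**Lemma 5.** *Let $f:X\to X'$ be a quasi-isometry of geodesic spaces. Let $Y\subseteq X$ be nonempty and satisfy (D) and (S), and let $Y'\sim f(Y)$. Then $Y'$ satisfies (D) and (S). Moreover, for each $r'$ there is $r$ such that every $r'$-piece of $Y'$ contains $f(P)$ for some $r$-piece $P$ of $Y$.*

*Proof.* Choose $\lambda$ so that every point of $X'$ is within $\lambda$ of a point of $f(X)$, and so that $d(x,y)\le1$ implies $d(f(x),f(y))\le\lambda$. Each of $d(x,Y)$ and $d(f(x),Y')$ is bounded by an affine function of the other. So, given $r'$, we may choose $r$ such that $d(x,Y)>r$ implies $d(f(x),Y')>r'+\lambda$.

For an $r$-piece $P$ of $Y$, let $P^+$ be the union of the closed $\lambda$-balls centred at points of $f(P)$. Any two points of $P$ are joined by a chain in $P$ with steps of length at most $1$, so $P^+$ is connected. It is deep with respect to $Y'$ and misses $N_{r'}(Y')$, so it lies in an $r'$-piece of $Y'$.

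By (S) for $Y$, the sets $P^+$ cover $X'$ outside a bounded neighbourhood of $Y'$. This proves (S) for $Y'$. It also shows that every $r'$-piece $P'$ meets, and hence contains, some $P^+\supseteq f(P)$. Applying $f$ to $Y\subseteq N_{\mu(r)}(P)$ gives $Y'\subseteq N_c(P')$, with $c$ independent of $P'$. This proves (D). ∎

*Proof of Theorem 3.* By Lemmas 4 and 5, $f(H)$ and all its neighbourhoods $N_R(f(H))$ satisfy (D) and (S). Let $\bar f$ be a quasi-inverse of $f$, so that $H\sim\bar f(f(H))$. Apply the last assertion of Lemma 5 to $\bar f$ and the three pieces given by Lemma 4. It shows that $f(H)$ has at least three $R$-pieces for some $R$. By (b), the same holds for all larger $R$. So $N_R(f(H))$ satisfies all four conditions for large $R$, and Theorem 1 gives $H'\sim f(H)$.

Moving $f|_H$ and $\bar f|_{H'}$ a bounded distance gives maps $\varphi:H\to H'$ and $\psi:H'\to H$. These are quasi-inverse quasi-isometries for the ambient metrics. Suppose that $H$ has a finite symmetric generating set $\Sigma$. The subsets
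$$\{\varphi(h)^{-1}\varphi(h\sigma):h\in H,\ \sigma\in\Sigma\}\quad\text{and}\quad\{\varphi(\psi(h'))^{-1}h':h'\in H'\}$$
of $H'$ are bounded in $G'$, hence finite. Together with $\varphi(1)$, they generate $H'$. The converse is symmetric.

If both groups are finitely generated, these two sets and their counterparts in $H$ are finite. This says that, for the word metrics of $H$ and $H'$, the maps $\varphi$ and $\psi$ are Lipschitz and mutually inverse up to bounded error. So they are quasi-isometries. ∎
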